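\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{tikz-cd}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NE}{\overline{NE}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}

\title[A short proof of the foliated Sarkisov program]{A short proof of the Sarkisov program for co-rank one foliations on threefolds}
\author{Claude}
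\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mascharak's theorem that two Mori fiber spaces produced by the minimal model program from one co-rank one F-dlt pair on a threefold are joined by foliated Sarkisov links. The proof is an induction along the program itself, in the manner of Newman's diamond lemma. It uses no finiteness or geography of models and no Sarkisov degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Each step of a minimal model program (MMP) involves the choice of an extremal ray, and different choices can lead to different Mori fiber spaces. The Sarkisov program factors the birational map between two such outcomes into elementary links. For varieties it was established by Corti \cite{Cor95} in dimension three and by Hacon and M\textsuperscript{c}Kernan \cite{HM13} in general.

The MMP for co-rank one foliations on threefolds is due to Spicer \cite{Spi20}, Cascini--Spicer \cite{CS21} and Spicer--Svaldi \cite{SS22}. The corresponding Sarkisov program is the main theorem of Mascharak's paper \cite{Mas24}, and our purpose is to give a simpler proof of it. We first recall the links used there. A \textbf{foliated Sarkisov link} from a foliated Mori fiber space $\phi\colon X\to S$ to another one $\psi\colon Y\to T$ is a birational map $X\dashrightarrow Y$ given by a commutative diagram of one of the following shapes.

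\begin{center}
\begin{tabular}{cccc}
\textbf{I}&\textbf{II}&\textbf{III}&\textbf{IV}\\
\begin{tikzcd}[column sep=small]
X'\arrow[r,dashed]\arrow[d]&Y\arrow[d,"\psi"]\\
X\arrow[d,"\phi"']&T\arrow[dl]\\
S&
\end{tikzcd}
&
\begin{tikzcd}[column sep=small]
X'\arrow[r,dashed]\arrow[d]&Y'\arrow[d]\\
X\arrow[d,"\phi"']&Y\arrow[d,"\psi"]\\
S\arrow[r,equal]&T
\end{tikzcd}
&
\begin{tikzcd}[column sep=small]
X\arrow[r,dashed]\arrow[d,"\phi"']&Y'\arrow[d]\\
S\arrow[dr]&Y\arrow[d,"\psi"]\\
&T
\end{tikzcd}
&
\begin{tikzcd}[column sep=tiny]
X\arrow[rr,dashed]\arrow[d,"\phi"']&&Y\arrow[d,"\psi"]\\
S\arrow[dr,"s"']&&T\arrow[dl,"t"]\\
&R&
\end{tikzcd}
\end{tabular}
\end{center}

Write $L$ for the variety in the top left corner and $R$ for the one at the bottom. The diagram must satisfy three conditions.
\begin{itemize}
\item[(L1)] The downward arrows are extremal contractions, and those ending at $X$ or $Y$ are divisorial.
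\item[(L2)] For some divisor $\Xi$ on $L$, the pair $(\F_L,\Xi)$ is F-dlt, $K_{\F_L}+\Xi\equiv_R0$, and the top row is a sequence of $(K_{\F_L}+\Xi)$-flops.
\item[(L3)] In type IV, the maps $s$ and $t$ are both foliated Mori fiber spaces (type IV$_m$) or both small (type IV$_s$). The only variety that fails to be $\Q$-factorial is $R$ in type IV$_s$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 1.1]{Mas24}}]\label{main}
Let $Z$ be a normal projective $\Q$-factorial threefold, and let $(\F,\Phi)$ be a co-rank one F-dlt pair on $Z$ with $\lfloor\Phi\rfloor=0$. Suppose that two runs of the $(K_\F+\Phi)$-MMP end with foliated Mori fiber spaces $\phi\colon X\to S$ and $\psi\colon Y\to T$. Then the induced map $X\dashrightarrow Y$ is a composition of foliated Sarkisov links.
\end{theorem}

The proof also shows that links of type IV$_s$ are not needed.

\begin{remark}\label{sign}
The F-dlt condition of \cite[Definition 2.2]{Mas24} and \cite{CS21} bounds coefficients only from above, and (L2) does not ask for $\Xi$ to be effective. Each of our links also carries an \emph{effective} divisor $\Theta$ with $K_\F+\Theta\equiv_R0$. The pair $(\F,\Theta)$ is F-dlt on at least one variety of the top row, and $(\F,\lambda\Theta)$ is F-dlt on all of them for $0\le\lambda<1$. One can take $\Xi=\Theta$ unless an lc center is flipped on the way to $L$ (Proposition \ref{effective}). In that case our $\Xi$ may have a negative part, of arbitrarily small degree. Example \ref{ex} shows that such a link can admit no effective $\Xi$ at all. We make no claim as to whether some other factorization could always avoid such links.
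\end{remark}

The proof in \cite{Mas24} follows \cite{BCHM} and \cite{HM13}. It develops foliated Shokurov polytopes, a relative basepoint-free theorem, finiteness of log terminal models and the geography of ample models, and then finds the links in a two-dimensional slice of this geography. For algebraically integrable foliations, Chen, Liu and Wang \cite{CLW25} use adjoint foliated structures and a program with double scaling, which again rests on finiteness of models. The older method of \cite{Cor95,BM97} untwists the map while controlling its Sarkisov degree; see \cite{Has26} for the termination of that procedure for varieties of any dimension.

We use none of these tools, nor the Sarkisov program for varieties. We need only the basic theorems of the foliated MMP, which are also the starting point of \cite{Mas24}. Since every MMP terminates, it is enough by induction to compare two choices of the \emph{first} extremal ray. By convexity, we may assume that the two rays span a negative two-dimensional face. We contract this face and run the MMP over its image, starting from each of the two rays. If the contraction is birational and the boundary is generic, the two runs end at the same variety. If it is of fiber type, the two runs are the two halves of a link.

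The induction is that of Newman's diamond lemma \cite{New42}. The construction of links by two-ray games goes back to Sarkisov, Reid and Corti \cite{Cor95}, and their description by fibrations of relative Picard number two is used systematically in \cite{BLZ21}. Perturbing by ample divisors that span the N\'eron--Severi space, and following a general path of divisors, are ideas from \cite{HM13}. Here the path lies in the ample cone of a single variety, where the cone theorem suffices to control it.

Section 2 states the results we quote, and Sections 3--5 contain the proof. Section 6, which the proof does not use, completes Remark \ref{sign}.

\section{Preliminaries}

We work over $\mathbb{C}$, and follow \cite{KM98} for birational geometry and \cite{CS21} for foliations. A subscript denotes the transform of a divisor or a foliation on another model. For a prime divisor $E$ over the variety, $a(E,\F,\Delta)$ is the discrepancy of $K_\F+\Delta$ along $E$. We put $\epsilon(E)=0$ if $E$ is invariant and $\epsilon(E)=1$ if it is not.

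\begin{definition}\label{fdlt}
Let $\F$ be a co-rank one foliation on a normal $\Q$-factorial threefold $V$, and let $\Delta$ be an $\R$-divisor. The pair $(\F,\Delta)$ is \emph{F-dlt} if the components of $\Delta$ are non-invariant with coefficients at most $1$, and all exceptional divisors $E$ of some foliated log resolution satisfy $a(E,\F,\Delta)>-\epsilon(E)$.

We call $(V,\F,\Delta)$ \emph{admissible} if moreover $V$ is projective and $\lfloor\Delta\rfloor=0$, so that the coefficients of $\Delta$ lie in $[0,1)$. We then write $D=K_\F+\Delta$. A \emph{negative ray} is a $D$-negative extremal ray of $\NE(V)$.
\end{definition}

\begin{remark}\label{coeff}
Let $(\F,\Delta)$ be F-dlt and let $\Supp\Delta'\subset\Supp\Delta$. The same resolution shows that $(\F,\Delta')$ is F-dlt if $\Delta'\le\Delta$, and also if $\lfloor\Delta\rfloor=0$ and $\Delta'$ is close enough to $\Delta$.
\end{remark}

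\begin{theorem}[The foliated MMP]\label{mmp}
Let $(V,\F,\Delta)$ be admissible.
\begin{enumerate}
\item The variety $V$ is klt and $\F$ is non-dicritical: if the preimage of a closed point under a proper birational morphism is a divisor, then its components are invariant \cite[Theorem 11.3]{CS21}.
\item Each negative ray is spanned by a curve. If $A$ is ample, only finitely many extremal rays are $(D+A)$-negative \cite[Theorem 3.31]{CS21}.
\item Each negative ray has a contraction to a normal projective variety, and the contracted curves are tangent to $\F$. If the contraction is small, its flip exists. Divisorial contractions and flips produce admissible triples \cite[Sections 3 and 6]{CS21}, \cite[Section 8]{Spi20}.
\item There is no infinite sequence of such divisorial contractions and flips \cite[Theorem 2.1]{SS22}.
\item If $\Delta$ is rational and $A$ is an ample $\Q$-divisor, there is an effective $A'\sim_\Q A$ such that $(V,\F,\Delta+A')$ is admissible \cite[Lemma 3.24]{CS21}.
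\item If $\Delta$ is rational, $\Delta\ge A\ge0$ for an ample $\Q$-divisor $A$, and $D$ is nef, then $D$ is semi-ample \cite[Theorem 9.4]{CS21}.
\end{enumerate}
\end{theorem}

As in \cite{Mas24}, we run the MMP with real coefficients. Parts (1)--(3) reduce to the rational case by slightly increasing the coefficients of $\Delta$. For (4) with real coefficients, see also \cite[Theorem 1.1]{CM24}.

A divisorial contraction or flip as in (3) is a \emph{step}. A contraction as in (3) that lowers the dimension is a \emph{foliated Mori fiber space}. We use the following standard consequences of the negativity lemma \cite[Lemma 3.39]{KM98}. Let $f\colon V\dashrightarrow V'$ be a sequence of steps. Then $f_*\colon N^1(V)\to N^1(V')$ is a linear surjection defined over $\Q$. If $f$ consists of flips over a base $R$, it identifies $N^1(V/R)$ with $N^1(V'/R)$. On a common resolution $p\colon W\to V$, $q\colon W\to V'$, we have
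\begin{equation}\label{neg}
p^*D=q^*D_{V'}+E,\qquad\text{where $E\ge0$ is $q$-exceptional.}
\end{equation}

\begin{lemma}\label{mfs}
Let $(X,\F,\Delta)$ be admissible and let $\phi\colon X\to S$ be a foliated Mori fiber space. Then $\dim S\ge1$, and $\F$ is the pullback of a co-rank one foliation $\F_S$ on $S$. Moreover $-K_X$ is $\phi$-ample and $S$ is $\Q$-factorial.
\end{lemma}

\begin{proof}
The fibers are connected and tangent to $\F$, which gives the first sentence (see \cite[Lemma 6.7]{AD13}). Over a small enough open subset of $S$, the pullback of a $1$-form defining $\F_S$ has no zeros on the smooth locus of $X$. Thus $K_X\sim K_\F$ over that subset. For a contracted curve $C$ through a general point we get $K_X\cdot C=K_\F\cdot C\le D\cdot C<0$. So $\phi$ is an ordinary Mori fiber space of a $\Q$-factorial klt variety, and $S$ is $\Q$-factorial by \cite[Proposition 3.36]{KM98}.
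\end{proof}

\section{Adjacent Extremal Rays}

Fix an admissible triple $(V,\F,\Delta)$.

\begin{definition}\label{adj}
Two distinct negative rays are \emph{adjacent} if, for some ample $\R$-divisor $A$, the divisor $D+A$ is nef and vanishes on these two extremal rays and on no other.
\end{definition}

Let $\ell_i$, $i\in I$, be the generators of the negative rays, normalized by $D\cdot\ell_i=-1$. By Theorem \ref{mmp}(2) the set $I$ is countable, and the following holds.
\begin{itemize}
\item[$(*)$] If $\mathcal K$ is a compact set of ample classes and $c>0$, then only finitely many $i$ satisfy $A\cdot\ell_i\le c$ for some $A\in\mathcal K$.
\end{itemize}
Indeed, take an ample $H$ such that $A-H$ is ample for all $A\in\mathcal K$. Each such $\ell_i$ is then $(D+H/c)$-negative.

\begin{lemma}\label{connected}
Any two negative rays are joined by a finite chain of negative rays in which consecutive members are adjacent.
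\end{lemma}

\begin{proof}
For an ample class $A$, the number $m(A)=\min_i A\cdot\ell_i$ exists by $(*)$ and is positive. Say that $A$ \emph{selects} the $\ell_i$ at which the minimum is attained. The class $D+A/m(A)$ vanishes on the selected rays and is positive on every other extremal ray of $\NE(V)$, so it is nef. Hence, if $A$ selects exactly two rays, they are adjacent.

Each $\ell_j$ is the only ray selected by some ample class. Indeed, let $g$ be its contraction and let $H$ be sufficiently ample on the target. Then $A=g^*H-D$ is ample, $A\cdot\ell_j=1$, and $A\cdot\ell_i>1$ for $i\ne j$. By $(*)$, all classes near $A$ also select $\ell_j$ alone.

For distinct $a,b,c\in I$, the points $\ell_a,\ell_b,\ell_c$ are not collinear, because they span extremal rays. Therefore
\[
\Lambda_{abc}=\{A\in N^1(V)\mid A\cdot\ell_a=A\cdot\ell_b=A\cdot\ell_c\}
\]
has codimension two. Given $j,k\in I$, choose $A_0$ selecting only $\ell_j$ and lying in no $\Lambda_{abc}$. Then choose $A_1$ selecting only $\ell_k$ and lying in none of the countably many hyperplanes $\Lambda_{abc}+\R A_0$. The segment $[A_0,A_1]$ misses every $\Lambda_{abc}$, so each of its points selects at most two rays.

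Let $J_i$ be the closed subset of the segment on which $\ell_i$ is selected. These sets cover the segment. As $m$ is bounded on the segment, only finitely many of them are non-empty, by $(*)$. Since the segment is connected, $J_j$ and $J_k$ are joined by a chain of distinct sets $J_i$, each meeting the next. The corresponding rays form the required chain.
\end{proof}

\begin{lemma}\label{face}
Let $r_1,r_2$ be adjacent rays. There is a contraction $\pi\colon V\to R$ to a normal projective variety with $\NE(V/R)=r_1+r_2$. In particular, $\rho(V/R)=2$ and $-D$ is $\pi$-ample. There is also a $\Q$-divisor $\Theta\ge\Delta$ such that $(V,\F,\Theta)$ is admissible and $K_\F+\Theta\sim_\Q\pi^*H$ with $H$ ample.
\end{lemma}

\begin{proof}
Let $N=D+A$ be as in Definition \ref{adj}. By $(*)$, its properties persist when we move $N$ slightly inside the rational subspace $r_1^\perp\cap r_2^\perp$. So we may assume that $N$ is a $\Q$-divisor. By Remark \ref{coeff}, there is a rational $\Delta'\ge\Delta$ such that $(V,\F,\Delta')$ is admissible and $N-K_\F-\Delta'$ is ample.

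Theorem \ref{mmp}(5) gives an effective $A'\sim_\Q N-K_\F-\Delta'$ such that $(V,\F,\Theta)$ is admissible, where $\Theta=\Delta'+A'$. By Theorem \ref{mmp}(6), $K_\F+\Theta\sim_\Q N$ is semi-ample. Let $\pi$ be the contraction it defines. The face $N^\perp\cap\NE(V)$ is spanned by its extremal rays, so it equals $r_1+r_2$.
\end{proof}

\section{The Two-Ray Game}

Keep $r_1,r_2$, $\pi\colon V\to R$, $\Theta$ and $H$ as in Lemma \ref{face}. We can run the $D$-MMP over $R$. Indeed, if the transform of $D$ on some model is not nef over $R$, then the face of the cone of curves cut out by the pullback of $H$ contains a negative ray. Its contraction is a morphism over $R$ by the rigidity lemma.

For $i=1,2$, run such an MMP starting with the ray $r_i$. It ends with a variety $V_i$. Either $D_i:=D_{V_i}$ is nef over $R$, or $V_i$ is a foliated Mori fiber space over $R$. On a common resolution $W$ of $V$, $V_1$ and $V_2$, equation \eqref{neg} reads
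\begin{equation}\label{two}
p^*D=q_1^*D_1+E_1=q_2^*D_2+E_2.
\end{equation}

\begin{definition}
An admissible triple is \emph{generic} if the class of $D$ lies in no proper rational linear subspace of $N^1(V)$.
\end{definition}

On a generic triple, $D\cdot C\ne0$ for every curve $C$. Steps preserve genericity, since they induce surjections on $N^1$ defined over $\Q$.

\begin{proposition}\label{diamond}
If $\dim R=3$ and $(V,\F,\Delta)$ is generic, then $V_1\dashrightarrow V_2$ is an isomorphism.
\end{proposition}

\begin{proof}
Every contraction over $R$ is birational, so $D_1$ and $D_2$ are nef over $R$. By \eqref{two}, $E_1-E_2$ is $q_1$-nef, and $q_{1*}(E_2-E_1)\ge0$. The negativity lemma gives $E_2\ge E_1$. By symmetry $E_1=E_2$, and so $q_1^*D_1=q_2^*D_2$.

By genericity, $D_i$ is positive on every curve in a fiber of $V_i\to R$. Hence a curve $C$ in a fiber of $W\to R$ is contracted by $q_i$ exactly when $q_i^*D_i\cdot C=0$. So $q_1$ and $q_2$ contract the same curves, and the rigidity lemma finishes the proof.
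\end{proof}

\begin{proposition}\label{link}
If $\dim R<3$, the two runs end with foliated Mori fiber spaces $\phi\colon X=V_1\to S$ and $\psi\colon Y=V_2\to T$. The induced map $\sigma\colon X\dashrightarrow Y$ is a foliated Sarkisov link or an isomorphism of Mori fiber spaces.
\end{proposition}

\begin{proof}
\emph{Condition} (L1). Let $C\subset W$ be a curve through a general point, contained in a fiber over $R$. By \eqref{two}, $q_i^*D_i\cdot C\le p^*D\cdot C<0$. So both runs end with Mori fiber spaces. As $\rho(V/R)=2$, the first run is a possibly empty sequence of flips $V\dashrightarrow L$, followed by one of two endings:
\begin{itemize}
\item[(a)] a divisorial contraction $L\to X$, after which $\rho(X/R)=1$ and $S=R$;
\item[(b)] the fibration $L=X\to S$, with $\rho(S/R)=1$.
\end{itemize}
The same holds for the second run. Placed side by side, the two runs give a diagram of type I, II, III or IV when the endings are (a,b), (a,a), (b,a) or (b,b) respectively. Its top row consists of the flips of the first run, reversed, followed by the flips of the second.

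\smallskip
\emph{Condition} (L2). On every variety $M$ of the top row, $K_{\F_M}+\Theta_M$ is $\Q$-linearly equivalent to the pullback of $H$. So the row is a sequence of $(K_{\F_L}+\Theta_L)$-flops. For $0\le\lambda<1$, put $B=(1-\lambda)\Delta+\lambda\Theta$. Then
\[
\lambda\Theta\le B\le\Theta\qquad\text{and}\qquad K_\F+B\equiv_R(1-\lambda)D.
\]
Thus $(V,\F,B)$ is admissible, and $V\dashrightarrow M$ is a sequence of $(K_\F+B)$-flips. By Theorem \ref{mmp}(3) and Remark \ref{coeff}, $(M,\F_M,\lambda\Theta_M)$ is admissible.

Take $\lambda$ rational, and write $\Theta_L\sim_\Q A_1-A_2$ with $A_1,A_2$ ample. By Theorem \ref{mmp}(5), we may choose the $A_i$ effective with $(\F_L,\lambda\Theta_L+A_1+A_2)$ F-dlt. Set
\[
\Xi=\lambda\Theta_L+(1-\lambda)(A_1-A_2).
\]
Then $(\F_L,\Xi)$ is F-dlt by Remark \ref{coeff}, and $\Xi\sim_\Q\Theta_L$. This proves (L2).

\smallskip
\emph{Condition} (L3). The threefolds in the diagram are $\Q$-factorial, and so are $S$ and $T$ by Lemma \ref{mfs}. It remains to treat type IV. Here $\sigma$ is an isomorphism outside subsets of dimension at most one, and it identifies the planes $N^1(X/R)$ and $N^1(Y/R)$. Let $C$ be a general fiber of $\phi$ if $\dim S=2$, and a general hyperplane section of a general fiber if $\dim S=1$. Then $\sigma$ is an isomorphism near $C$, so we may also view $C$ as a curve on $Y$.

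Suppose first that $\psi$ contracts $C$. Let $P$ and $Q$ be the pullbacks to $X$ and $Y$ of very ample divisors on $S$ and $T$. Their classes in the plane are non-zero and vanish on $C$, so $Q_X\equiv_R cP$ with $c\ne0$. Take a curve $\gamma\subset S$ contracted by $s$. The base locus of $|Q_X|$ has dimension at most one, so some curve of $X$ dominating $\gamma$ is not contained in it. Intersecting with that curve gives $c>0$. For $n\gg0$, the class $nP-D_X$ and its transform $(n/c)Q-D_Y$ are therefore both ample over $R$. Hence $\sigma$ is an isomorphism. Since $P$ and $Q$ are proportional over $R$, it identifies $\phi$ with $\psi$.

We may thus assume that $\psi$ does not contract $C$, and likewise with $\phi$ and $\psi$ exchanged. The curve $C$ is tangent to $\F_Y=\psi^{-1}\F_T$ and passes through a general point, so $\dim T=2$. By symmetry $\dim S=2$, and then $C\cong\PP^1$ by Lemma \ref{mfs}. The rational curves $\psi(C)$ pass through general points of $T$, are contracted by $t$, and are tangent to $\F_T$. Hence $\dim R\le1$, and $\F_T$ has a non-constant rational first integral $h\colon T\dashrightarrow\PP^1$.

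The map $h\circ\psi$ is a morphism. Otherwise, on a suitable resolution, some divisor over a point of indeterminacy would dominate $\PP^1$. That divisor would not be invariant, contrary to Theorem \ref{mmp}(1). As $h\circ\psi$ contracts the extremal ray of $\psi$, the map $h$ is a morphism too. Therefore $\rho(T)\ge2$. Since $\rho(T/R)=1$, the base $R$ is not a point, so it is a smooth curve.

The general fibers of $t$ are thus the curves $\psi(C)$. It follows that $t$ induces $\F_T$, and that $K_{\F_T}$ has degree $-2$ on these fibers. So $t$ is a foliated Mori fiber space. The same applies to $s$, and the link has type IV$_m$.
\end{proof}

\section{Proof of the Main Theorem}

\begin{lemma}\label{perturb}
In the setting of Theorem \ref{main}, there is a generic admissible triple $(Z,\F,\Delta)$ such that both given runs, including their final fibrations, are runs of the $(K_\F+\Delta)$-MMP.
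\end{lemma}

\begin{proof}
The requirement on the two runs amounts to finitely many strict inequalities on the class of $\Delta$. It therefore holds for all classes near that of $\Phi$. By Remark \ref{coeff}, we may assume that $\Phi$ is rational. Repeated use of Theorem \ref{mmp}(5) gives effective ample $\Q$-divisors $A_1,\dots,A_\rho$ that span $N^1(Z)$ and such that $(Z,\F,\Phi+\sum A_i)$ is admissible. For $0<\delta_i\ll1$, the divisors $\Delta=\Phi+\sum\delta_iA_i$ give admissible triples. The classes $K_\F+\Delta$ fill a non-empty open subset of $N^1(Z)$, which is not covered by countably many hyperplanes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\Delta$ as in Lemma \ref{perturb}. By a \emph{model} we mean a triple obtained from $(Z,\F,\Delta)$ by finitely many steps, together with its birational map from $Z$. All models are admissible and generic. The divisor $K_\F+\Delta$ is not pseudo-effective, because its transform on $X$ is negative on a covering family of curves. So by \eqref{neg} its transform is nef on no model. Every run of the MMP from a model $V$ therefore ends with a foliated Mori fiber space, which we call an \emph{output} of $V$.

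Call two outputs \emph{equivalent} if the induced birational map between them and its inverse are both compositions of foliated Sarkisov links. An isomorphism of Mori fiber spaces counts as the empty composition. This is an equivalence relation. Call a model \emph{good} if all its outputs are equivalent. We must show that $Z$ is good.

\smallskip
\emph{Claim. If every model obtained from $V$ by one step is good, then $V$ is good.}
\smallskip

For a negative ray $r$ of $V$, consider the outputs of the runs that start with $r$. If $r$ is of fiber type, there is just one. Otherwise they are the outputs of a good model. In both cases they lie in a single equivalence class $[r]$, and we need $[r]$ to be independent of $r$.

By Lemma \ref{connected}, it is enough to show that $[r_1]=[r_2]$ for adjacent rays $r_1,r_2$. Let $V\to R$ be the contraction of Lemma \ref{face}, and consider the two runs over $R$ from Section 4. If $\dim R=3$, they reach the same model by Proposition \ref{diamond}. Any output of that model lies in both $[r_1]$ and $[r_2]$. If $\dim R<3$, they end with a member of $[r_1]$ and a member of $[r_2]$. These are equivalent by Proposition \ref{link}, applied to both orderings of the rays. This proves the claim.

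If $Z$ were not good, the claim would produce an infinite sequence of steps through models that are not good. This contradicts Theorem \ref{mmp}(4).
\end{proof}

\section{Effective Boundaries and an Example}

We return to the sign of $\Xi$. In this section an \emph{lc center} of a log canonical pair $(\F,\Delta)$ is the center of an exceptional divisor $E$ with $a(E,\F,\Delta)=-\epsilon(E)$. An F-dlt pair is log canonical, and it is foliated log smooth at the generic point of each lc center \cite[Lemma 3.8]{CS21}. The need to keep lc centers out of the flopping locus already appears in the work of Jiao and Voegtli \cite{JV23} on minimal models.

\begin{proposition}\label{effective}
In the proof of Proposition \ref{link}, suppose that $V\dashrightarrow L$ is an isomorphism at the generic point of each lc center of $(\F_V,0)$. Then $(\F_L,\Theta_L)$ is F-dlt, so one can take $\Xi=\Theta_L\ge0$.
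\end{proposition}

\begin{proof}
Take a resolution as in Definition \ref{fdlt} for the F-dlt pair $(\F_L,\frac12\Theta_L)$. Suppose that one of its exceptional divisors satisfies $a(E,\F_L,\Theta_L)\le-\epsilon(E)$. The flops are crepant for $K_\F+\Theta$, so $a(E,\F_V,\Theta)\le-\epsilon(E)$. By Remark \ref{coeff}, $(\F_V,(1+\delta)\Theta)$ is log canonical for small $\delta>0$. Hence $\mult_E\Theta=0$, and the center of $E$ on $V$ is an lc center of $(\F_V,0)$. The hypothesis now gives $\mult_E\Theta_L=0$. So $a(E,\F_L,\frac12\Theta_L)\le-\epsilon(E)$, contrary to the choice of the resolution.
\end{proof}

The hypothesis cannot be dropped.

\begin{example}\label{ex}
Let $R$ be the blow-up of $\PP^1\times\PP^1$ at a torus-fixed point. A ruling $R\to\PP^1$ has one singular fiber, given by $xy=0$ in a toric chart $\mathbb A^2$. Put $Y=R\times\PP^1$, with the foliation induced by $Y\to R\to\PP^1$. On any toric model over $R$, the divisor $-K_\F$ is linearly equivalent to the sum of the non-invariant toric divisors. Over our chart, the fan of $Y$ has maximal cones $\langle e_1,e_2,\pm e_3\rangle$, and the non-invariant toric divisors correspond to $\pm e_3$.

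Let $Z\to Y$ be the star subdivision at $v=(1,2,1)$. Its exceptional divisor has foliated discrepancy $1$. The only singular point of $Z$ corresponds to the cone $\langle e_1,e_3,v\rangle$. It is resolved by inserting $(1,1,1)$, which has foliated discrepancy $\frac12$ over $Z$. The fibers of the resolution over $\PP^1$ have normal crossing support, so $(Z,\F,0)$ is admissible.

Both rays of $\NE(Z/R)$ are negative. One gives $Z\to Y$, followed by the Mori fiber space $Y\to R$. The other is spanned by the curve $\Gamma$ of the cone $\langle e_1,e_2\rangle$, for which $K_\F\cdot\Gamma=-1$. The relation $e_1+2e_2=v+(-e_3)$ shows that its flip $X$ has maximal cones $\langle e_i,v,\pm e_3\rangle$, $i=1,2$, over the chart. So $X$ is a foliated Mori fiber space over the $(1,2)$-weighted blow-up $S$ of $R$. We obtain a link $X\dashrightarrow Z\to Y$ of type III, with $L=X$.

Let $E$ be the invariant divisor given by
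\[
e_1+e_2=\tfrac12(e_1+v-e_3).
\]
It is obtained by blowing up $\Gamma$, and $a(E,\F,0)=0$. Its center on $X$ is the singular point of the cone $\langle e_1,v,-e_3\rangle$. For any $\Xi\ge0$ on $X$ with $K_{\F_X}+\Xi\equiv_R0$, the negativity lemma gives
\[
a(E,\F_X,\Xi)=a(E,\F,\Xi_Z)\le0.
\]
If $(\F_X,\Xi)$ were F-dlt, this singular point of $X$ would be an lc center, which is impossible. So no effective $\Xi$ satisfies (L2) for this link.

Finally, every resolution of $Z$ that resolves the flip extracts $E$. The proof of \cite[Lemma 5.1]{Mas24} starts from such a resolution with all discrepancies greater than $-\epsilon$. That argument therefore does not supply a factorization with effective boundaries in this example either.
\end{example}

\end{document}
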